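\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{d_{TV}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Exact conditions for absolute regularity of a log-linear model\\
for non-stationary counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions under which the log-linear count model of
Leucht and Neumann is absolutely regular for all trends and all link functions with
Lipschitz constants $a$ and $b$. We also characterize exponential decay of the mixing
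coefficients. The known sufficient condition $a+b\gamma<1$ is replaced by the exact
condition $a+b\kappa<1$, where $\kappa$ depends only on the support of the innovations
and equals one if this support is unbounded or contains zero. For explosive processes
the threshold is $a+b=1$ for every support, and for the linear model with a polynomial
trend we identify $a+b$ as the exact rate of decay.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation and description of the model}\label{S1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We determine when the model of \citet{LN25} for counts with a strong trend is absolutely
regular ($\beta$-mixing). Let $Y_0,Y_1,\ldots$ be independent copies of a non-negative
random variable $Y$ with density $p$, and let
\begin{equation}\label{model}
X_t=\lfloor \sigma_tY_t\rfloor,\qquad
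\ln\sigma_{t+1}=\ln f(\sigma_t,X_t)+C_t,\qquad t\in\N_0 .
\end{equation}
The initial value $\sigma_0>0$, the covariate process $(C_t)$ and the sequence $(Y_t)$
are mutually independent. The covariates may contain an arbitrary deterministic trend.
For some $a,b\ge0$, the link function satisfies
\begin{equation}\label{lip}
|\ln f(\sigma,x)-\ln f(\sigma',x')|
\le a\,|\ln\sigma-\ln\sigma'|+b\,|\ell(x)-\ell(x')|,\qquad \ell(x):=\ln(x+1),
\end{equation}
for all $\sigma,\sigma'>0$ and $x,x'\in\N_0$. The log-linear link of \citet{FT11} is the
basic example.

Theorem~2.1 of \citet{LN25}, to our knowledge the best result available for this model,
gives mixing coefficients of order $(a+b\gamma)^n$ if
\[
a+b\gamma<1,\qquad\text{where }\ \gamma=\int_0^\infty\sup\{p(y)\colon y\ge x\}\,dx .
\]
It requires independent covariates with $\sup_tE|C_t-EC_t|<\infty$, the moment condition
$E|\ln\sigma_0|+E\ln^+Y<\infty$, and a bounded density which is either non-increasing or
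differentiable with $\int y|p'(y)|\,dy<\infty$. Although $\gamma=1$ for non-increasing
densities, $\gamma$ is large whenever the relative noise level is small. If $\ln Y$ is
normal with standard deviation $0.1$, then $\gamma>3.9$, so that $b\ge 0.26$ is excluded.
It is natural to ask whether $a+b<1$ suffices.

Similar gaps occur for Poisson models. Absolute regularity in the stationary case was
proved by \citet{Neu11} and \citet{DN19}, and explosive trends were treated by
\citet{DLN22} and \citet{DNT23}. The latter authors reach the usual stationarity region
for covariates with bounded means, but need a smaller region for explosive ones.
\citet{LZ26} found the exact stationarity region of softplus models and proved mixing of
the stationary solution. Arguments based on returns of the intensity to a bounded set
are not available under an arbitrary trend.

We show that the correct constant is not $\gamma$ but a number $\kappa$ determined by the
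support of~$Y$. It equals one for all the usual families, but exceeds one for some
distributions, and then $a+b<1$ is not sufficient. We also find the exact moment and
smoothness conditions on $Y$, and we allow dependent covariates.
Section~\ref{S2} contains these results and Section~\ref{S3} applies them to a model with
a polynomial trend. Sufficiency of our conditions is proved in Section~\ref{S4}, their
necessity in Section~\ref{S5}, and the result of Section~\ref{S3} in Section~\ref{S6}.
Four technical lemmas are deferred to Section~\ref{S7}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact conditions for absolute regularity of the count process}\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. The coefficient of absolute regularity of two
random elements is $\beta(U,V)=\TV(P^{(U,V)},P^U\otimes P^V)$. Put
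\[
\beta^X(k,n)=\beta\big((X_t)_{t\le k},(X_t)_{t\ge k+n}\big),\qquad
\beta^X(n)=\sup_{k\in\N_0}\beta^X(k,n),
\]
and define $\beta^C(n)$ in the same way. The count process is absolutely regular if
$\beta^X(n)\to0$.

Let $P_\sigma$ be the law of $\lfloor\sigma Y\rfloor$. The constant $\gamma$ controls the
\emph{expected} distance between counts drawn from $P_\sigma$ and $P_{\sigma'}$. However,
two versions of the process need not approach each other on average. If $a+b<1$, common
innovations keep their log-scales within a bounded distance, wherever the trend takes
them. It is then enough that they can come closer with \emph{positive probability}.
This leads us to the supports $S_\sigma=\{x\in\N_0\colon P_\sigma(\{x\})>0\}$ and to
\begin{equation}\label{kappa}
\Delta(\sigma,\sigma')=\inf_{x\in S_\sigma,\ x'\in S_{\sigma'}}|\ell(x)-\ell(x')|,\qquad
\kappa=\max\Big\{1,\ \sup_{\sigma\ne\sigma'}
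\frac{\Delta(\sigma,\sigma')}{|\ln\sigma-\ln\sigma'|}\Big\}.
\end{equation}
By Lemma~\ref{L.kappa}, $\kappa$ is finite and depends only on the support of $Y$, and
\begin{equation}\label{kappa2}
\kappa=\begin{cases}
1 & \text{if the support contains $0$ or is unbounded},\\[2pt]
\max\Big\{1,\dfrac{\ln2}{\ln(y_1/y_0)}\Big\}
 & \text{if the support is }[y_0,y_1],\ 0<y_0<y_1<\infty .
\end{cases}
\end{equation}

Smoothness is measured by the Hellinger distance $H(u)$ between the laws of $Y$ and
$e^uY$. In terms of the density $q(w)=e^wp(e^w)$ of $\ln Y$,
\[
H^2(u)=\frac12\int\big(\sqrt{q(w)}-\sqrt{q(w-u)}\,\big)^2\,dw .
\]
For every density, $H$ is even, continuous and subadditive, and it vanishes only at $0$.
Our conditions on $(a,b,p)$ are as follows.
\begin{itemize}
\item[(A1)] $a+b\kappa<1$.
\item[(A2)] $b=0$ or $E\ln^+|\ln Y|<\infty$.
\item[(A3)] $a=0$ or $\int_0^1H^2(u)\,u^{-1}du<\infty$.
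\item[(A2$'$)] $b=0$ or $E|\ln Y|^s<\infty$ for some $s>0$.
\item[(A3$'$)] $a=0$ or $H(u)=O(u^s)$ as $u\downarrow0$, for some $s>0$.
\end{itemize}
For the covariates and the initial value we use one of the next two conditions, in which
$(c_t)$ may be any deterministic sequence.
\begin{itemize}
\item[(C)] $\beta^C(n)\to0$ and $\int_1^\infty\sup_tP(|C_t-c_t|>x)\,x^{-1}dx<\infty$.
\item[(C$'$)] $\beta^C(n)$ decays exponentially, and
$E|\ln\sigma_0|^s+\sup_tE|C_t-c_t|^s<\infty$ for some $s>0$.
\end{itemize}
Each primed condition implies its unprimed counterpart. Here is the main result.

\begin{thm}\label{T1}
Fix $a,b\ge0$ and a density $p$, and consider the models \eqref{model} whose link function
satisfies \eqref{lip}.
\begin{itemize}
\item[(i)] The count process is absolutely regular in all such models satisfying {\rm(C)}
if and only if {\rm(A1)}, {\rm(A2)} and {\rm(A3)} hold.
\item[(ii)] The coefficients $\beta^X(n)$ decay exponentially in all such models
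satisfying {\rm(C$'$)} if and only if {\rm(A1)}, {\rm(A2$'$)} and {\rm(A3$'$)} hold.
\end{itemize}
The conditions remain necessary if only deterministic covariates and initial values with
at most two possible outcomes are admitted.
\end{thm}

The constant $\kappa$ reflects the rounding of small counts. It therefore plays no role
for explosive processes, for which we also obtain an explicit rate. If $q$ has bounded
variation, let $|\mu|$ be its total variation measure and put
\[
\Gamma=\tfrac12|\mu|(\R),\qquad
\gamma_*(\sigma)=1+\int\min\{\ln2,\ e^{-w}/\sigma\}\,|\mu|(dw).
\]
By dominated convergence, $\gamma_*(\sigma)$ decreases to $1$ as $\sigma\to\infty$.

\begin{thm}\label{T2}
Fix $a,b\ge0$ and a density $p$, and consider the same models as in Theorem~\ref{T1}.
\begin{itemize}
\item[(i)] The count process is absolutely regular in all models that satisfy {\rm(C)} and
have $\sigma_t\to\infty$ in probability if and only if $a+b<1$, {\rm(A2)} and {\rm(A3)} hold.
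\item[(ii)] Let $a+b<1$, let $q$ have bounded variation, and let
$E|\ln\sigma_0|+E|\ln Y|<\infty$. Suppose that the $C_t$ are independent with
$M=\sup_tE|C_t-c_t|<\infty$, and that $\sigma_t\ge s_t$ almost surely for a non-decreasing
sequence of positive constants $s_t\to\infty$. Then, for $n\ge1$,
\[
\beta^X(n)\le\frac{2\Gamma}{1-a}
\Big\{E|\ln\sigma_0|+\frac{b\,(E|\ln Y|+\ln2)+M}{1-a-b}\Big\}
\prod_{t=1}^{n-1}\big(a+b\gamma_*(s_t)\big).
\]
In particular, $\limsup_n\beta^X(n)^{1/n}\le a+b$.
\end{itemize}
\end{thm}

\begin{rem}
The hypotheses of \citet{LN25} imply those of Theorem~\ref{T1}(ii). Their bound
$E|\ell(\lfloor\sigma Y\rfloor)-\ell(\lfloor\sigma'Y\rfloor)|\le\gamma|\ln\sigma-\ln\sigma'|$
gives $\kappa\le\gamma$. Their assumptions also imply that $E|\ln Y|<\infty$ and that $q$
has bounded variation, whence $H^2(u)\le\Gamma|u|$. For all gamma, Weibull, log-normal and
Pareto distributions, $q$ is bounded and unimodal, $E|\ln Y|<\infty$ and $\kappa=1$. For
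these families we thus have exponential decay on the whole range $a+b<1$, even if $p$ is
unbounded or discontinuous. If $Y$ is uniform on $[y_0,y_1]$ with $y_0>0$, the exact
condition is $a+b<1$ together with $y_1/y_0>2^{b/(1-a)}$.
\end{rem}

\begin{rem}
Without explosion there is no bound on the exponential rate in terms of $a$, $b$ and
$\kappa$ alone. Let $b>0$, $C_t=0$, $\sigma_0=1$, $f(\sigma,0)=2^{-b/2}$ and
$f(\sigma,x)=2^{b/2}$ for $x\ge1$, and let $Y$ be log-normal with median $1$. The
indicators $I_t$ of $\{X_t\ge1\}$ form a Markov chain, and
\[
\beta^X(n)\ge\cov(I_0,I_n)=\tfrac14\,P\big(2^{-b/2}\le Y<2^{b/2}\big)^n .
\]
The probability on the right tends to $1$ as $\var(\ln Y)\to0$. We do not determine the best
exponent in the non-explosive case. Note also that the necessity statements concern the
class \eqref{lip}: a particular model may be mixing outside the stated range.
\end{rem}

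\begin{rem}
Several ideas in the proofs come from earlier work. The ordered maximal coupling and the
scheme of the proof of Theorem~\ref{T2}(ii) are those of \citet{LN25}. Combining repeated
attempts to bring two versions close with a local coupling goes back to \citet{HMS11} and,
for counts, to \citet{DN19}. A minorization that involves only the relative position of
two chains is used by \citet{LRT25}. The Hellinger argument is that of \citet{Kak48}; see
\citet{JO03} for a related square summability condition for chains with infinite memory.
Dependent covariates are handled by restarting the process, in the spirit of
\citet{Tru23} and \citet{Lov24}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application in statistics}\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider the model of \citet[Section~3]{LN25},
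\begin{equation}\label{lin}
\ln\sigma_t=a\ln\sigma_{t-1}+b\,\ell(X_{t-1})+c\ln t,\qquad a\ge0,\quad b,c>0,
\end{equation}
with a non-random $\sigma_0\ge1$. By induction, $\sigma_t\ge(t\vee1)^c$. The least squares
estimator of the growth exponent is
$\widehat\theta_n=\sum_{t=1}^n\ell(X_t)\ln t\big/\sum_{t=1}^n(\ln t)^2$. Its asymptotic
normality was shown in that paper for $a+b\gamma<1$. We extend this to $a+b<1$, and we show
that the rate in Theorem~\ref{T2}(ii) is attained.

\begin{prop}\label{P1}
In model \eqref{lin}, let $a+b<1$ and let $q$ have bounded variation.
\begin{itemize}
\item[(i)] If $E|\ln Y|<\infty$, then $\beta^X(n)^{1/n}\to a+b$. If in addition
$\sum_{t\ge1}(\gamma_*(t^c)-1)<\infty$, then $\beta^X(n)/(a+b)^n$ is bounded away from $0$
and $\infty$.
\item[(ii)] If $E|\ln Y|^{2+\delta}<\infty$ for some $\delta>0$, then
\[
\sqrt n\,\ln n\,\big(\widehat\theta_n-E\widehat\theta_n\big)\stackrel{d}{\longrightarrow}
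\mathcal N\Big(0,\ \var(\ln Y)\,\frac{(1-a)^2}{(1-a-b)^2}\Big).
\]
\end{itemize}
\end{prop}

For exponential, half-normal and log-normal $Y$ we have
$\gamma_*(\sigma)-1=O(\sigma^{-1}\ln\sigma)$, so the series in (i) converges whenever $c>1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of sufficiency in Theorems~\ref{T1} and~\ref{T2}}\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $\rho=a+b$, $\lambda_t=\ln\sigma_t$, $\xi_t=\ln Y_t$, $\xi=\ln Y$,
$g(\lambda,x)=\ln f(e^\lambda,x)$ and $\omega(u)=\sup_{|w|\le u}H(w)$. We use the
convention $0^0=1$. With $L(u)=\ell(\lfloor e^u\rfloor)$ we have
$\ell(X_t)=L(\lambda_t+\xi_t)$. The function $r(u)=L(u)-u^+$ vanishes for $u<0$ and lies in
$[0,\ln(1+e^{-u})]$ for $u\ge0$. Hence
\begin{equation}\label{round}
0\le r(u)\le\bar r(u):=\min\{\ln2,e^{-u}\},\qquad
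|L(u)-L(u')|\le|u-u'|+\bar r(u\wedge u').
\end{equation}

We treat all trends at once. Call a sequence $\mathbf g=(g_t)_{t\in\N_0}$ of maps
$\R\times\N_0\to\R$ admissible if
$|g_t(\lambda,x)-g_t(\lambda',x')|\le a|\lambda-\lambda'|+b|\ell(x)-\ell(x')|$ throughout.
Let $Q_n^{\mathbf g,\lambda}$ be the law of $(X_t)_{t\ge n}$ when $\lambda_0=\lambda$,
$X_t=\lfloor e^{\lambda_t}Y_t\rfloor$ and $\lambda_{t+1}=g_t(\lambda_t,X_t)$. Define
\[
T_n(d)=\sup\big\{\TV(Q_n^{\mathbf g,\lambda},Q_n^{\mathbf g,\lambda'})\colon\
\mathbf g\text{ admissible},\ |\lambda-\lambda'|\le d\big\}.
\]
This quantity is non-increasing in $n$ and non-decreasing in $d$. By the triangle
inequality it is subadditive in $d$. Since a shifted admissible sequence is admissible,
conditioning on the first count gives
\begin{equation}\label{step}
\TV(Q_{n+1}^{\mathbf g,\lambda},Q_{n+1}^{\mathbf g,\lambda'})
\le E\,T_n\big(a|\lambda-\lambda'|+b|\ell(X)-\ell(X')|\big)
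\end{equation}
for every coupling $(X,X')$ of $P_{e^\lambda}$ and $P_{e^{\lambda'}}$. If $\rho<1$, put
$R=1+b\ln2/(1-\rho)$ and $u_n=T_n(R)$. As $R\ge1$, subadditivity yields
\begin{equation}\label{sub}
T_n(d)\le\min\{1,(1+d)\,u_n\}.
\end{equation}
The first three lemmas below show that $u_n\to0$. The other two relate $u_n$ to $\beta^X$.

\begin{lem}\label{L1}
We have $T_0(d)^2\le2\sum_{t\ge0}\omega(a^td)^2$. If $a<1$ and {\rm(A3)} holds, then
$T_0(d)\to0$ as $d\downarrow0$.
\end{lem}

\begin{proof}
Fix $\mathbf g$ and $|\lambda-\lambda'|\le d$. Let $p_m,p_m'$ be the two probability mass
functions of $(X_0,\ldots,X_{m-1})$, and let $A_m=\sum\sqrt{p_mp_m'}$ be their Hellinger
affinity, with $A_0=1$. After the same $m$ counts, the two log-scales differ by at most
$a^md$. By the Cauchy--Schwarz inequality, rounding cannot decrease the affinity. The two
conditional laws of $X_m$ therefore have affinity at least $1-\omega(a^md)^2$. Thus
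$A_{m+1}\ge A_m(1-\omega(a^md)^2)$, and $1-A_m\le\sum_t\omega(a^td)^2$. The squared total
variation distance between $p_m$ and $p_m'$ is at most $2(1-A_m)$. Letting $m\to\infty$
proves the first assertion.

For $a=0$ the series equals $\omega(d)^2$. For $0<a<1$ it is at most
$|\ln a|^{-1}\int_0^{d/a}\omega(u)^2u^{-1}du$, which tends to zero by Lemma~\ref{L.omega}.
\end{proof}

\begin{lem}\label{L2}
Suppose that {\rm(A1)} holds. For every $\delta\in(0,1]$ there are $N\in\N$ and
$\eta\in(0,1)$ such that
\[
u_{n+N}\le\eta\,T_n(\delta)+(1-\eta)\,u_n\qquad\text{for all }n\in\N_0 .
\]
\end{lem}

\begin{proof}
Choose $\kappa'>\kappa$ with $\rho':=a+b\kappa'<1$. By Lemma~\ref{L.hit} there is
$\eta_0\in(0,1/2]$ such that, for $\delta\le|\lambda-\lambda'|\le R$ and an independent
copy $\xi'$ of $\xi$, the event
\[
B=\big\{|L(\lambda+\xi)-L(\lambda'+\xi')|<\kappa'|\lambda-\lambda'|\big\}
\]
has probability at least $2\eta_0$. Choose $I=[-K,K]$ with $P(\xi\notin I)\le\eta_0/2$, and
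modify the joint law of $(\xi,\xi')$ as follows. If $\xi\notin I$, put $\xi'=\xi$. Otherwise
draw $\xi'$ independently from the law of $\xi$ conditioned on $I$. The marginals are
unchanged, and on $I\times I$ the new law dominates the product law. So now
$P(B)\ge\eta_0$ and $|\xi-\xi'|\le2K$.

Use this coupling in \eqref{step}. On $B$ the argument of $T_n$ is at most
$\rho'|\lambda-\lambda'|$. By \eqref{round} it never exceeds $R'=R+b(2K+\ln2)$. Pairs with
$|\lambda-\lambda'|<\delta$ contribute at most $T_n(\delta)$ to $T_{n+1}$. It follows that
\[
T_{n+1}(d)\le\eta_0\,T_n(\delta\vee\rho'd)+(1-\eta_0)\,T_n(R'),\qquad d\le R .
\]
Take $m\ge1$ with $(\rho')^mR\le\delta$. Iterating, and using monotonicity in $n$, we get
\begin{equation}\label{iter}
T_{n+m}(R)\le\eta_0^m\,T_n(\delta)+(1-\eta_0^m)\,T_n(R').
\end{equation}
On the other hand, the coupling $\xi'=\xi$ gives $T_{n+1}(d)\le T_n(\rho d+b\ln2)$ for all
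$d$. Hence $T_{n+m'}(R')\le u_n$ if $\rho^{m'}R'\le1$. Applying \eqref{iter} with $n+m'$ in
place of $n$ proves the claim with $N=m+m'$ and $\eta=\eta_0^m$.
\end{proof}

\begin{lem}\label{L3}
Under {\rm(A1)} and {\rm(A3)} we have $u_n\to0$. Under {\rm(A1)} and {\rm(A3$'$)} the
convergence is exponentially fast.
\end{lem}

\begin{proof}
The monotone sequence $(u_n)$ has a limit $u_\infty$. Lemma~\ref{L2} gives
$u_\infty\le\eta T_0(\delta)+(1-\eta)u_\infty$, that is, $u_\infty\le T_0(\delta)$ for every
$\delta\in(0,1]$. So $u_\infty=0$ by Lemma~\ref{L1}.

For the second claim, let $|\lambda-\lambda'|\le d\le1$ and use the coupling of
Lemma~\ref{L.coup} in \eqref{step}. It satisfies $P(X\ne X')\le\sqrt2\,\omega(d)$ and
$E|\ell(X)-\ell(X')|\le d+\sqrt2\,\omega(d)$. We apply \eqref{sub} on $\{X\ne X'\}$. Since
$a,b<1$, this gives
\[
T_{n+1}(d)\le T_n(ad)+\psi(d)\,u_n,\qquad\psi(d):=d+5\,\omega(d).
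\]
By Lemma~\ref{L1}, $T_0(a^n\delta)\le\sum_{j\ge n}\psi(a^j\delta)$. With $u_m:=1$ for $m<0$,
iteration therefore yields
\begin{equation}\label{renew}
T_n(\delta)\le\sum_{j\ge0}\psi(a^j\delta)\,u_{n-1-j},\qquad\delta\le1 .
\end{equation}
There are $\tau_0\in(0,1)$ and $\delta\in(0,1]$ with
$\sum_{j\ge0}\psi(a^j\delta)\tau_0^{-j-1}\le1/2$. Indeed, for $a=0$ the sum is
$\psi(\delta)/\tau_0$. For $a>0$ we have $\psi(d)=O(d^s)$ with some $s\in(0,1]$, and any
$\tau_0\in(a^s,1)$ works for small $\delta$.

Take $N,\eta$ from Lemma~\ref{L2} for this $\delta$, and $\tau\in[\tau_0,1)$ with
$\tau^N\ge1-\eta/2$. We claim that $u_m\le\tau^{m-N}$ for all $m$. This is trivial for
$m\le N$. If it holds for all $m<n+N$, then \eqref{renew} gives
$T_n(\delta)\le\tau^{n-N}/2$, and Lemma~\ref{L2} gives
$u_{n+N}\le(1-\eta/2)\tau^{n-N}\le\tau^n$.
\end{proof}

We return to model \eqref{model} and compare it with the deterministic path
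\[
\bar\lambda_0=0,\qquad
\bar\lambda_{t+1}=g\big(\bar\lambda_t,\lfloor e^{\bar\lambda_t}\rfloor\big)+c_t .
\]
Let $D_t=|\lambda_t-\bar\lambda_t|$.

\begin{lem}\label{L4}
Let $\rho<1$. Under {\rm(A2)} and {\rm(C)}, the sequence $(D_t)$ is tight. Under
{\rm(A2$'$)} and {\rm(C$'$)}, $\sup_tED_t^s<\infty$ for some $s\in(0,1]$. Under the
assumptions of Theorem~\ref{T2}(ii), $ED_t$ is at most the term in braces there.
\end{lem}

\begin{proof}
Put $\zeta_t=b(|\xi_t|+\ln2)+|C_t-c_t|$. By \eqref{lip} and \eqref{round},
$D_{t+1}\le\rho D_t+\zeta_t$, so that
\[
D_t\le|\lambda_0|+\sum_{j=0}^{t-1}\rho^j\zeta_{t-1-j}.
\]
Both moment bounds follow, because $x\mapsto x^s$ is subadditive for $s\le1$. Under (A2)
and (C), the function $G(x)=\sup_tP(\zeta_t>x)$ satisfies
$\int_1^\infty G(x)x^{-1}dx<\infty$. Choose $\nu>1$ with $\nu\rho<1$. Then
\[
P\Big(D_t>|\lambda_0|+\frac{x}{1-\nu\rho}\Big)\le\sum_{j\ge0}G(x\nu^j)
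\le\frac1{\ln\nu}\int_{x/\nu}^\infty\frac{G(y)}{y}\,dy .
\]
The right-hand side does not depend on $t$ and tends to zero as $x\to\infty$.
\end{proof}

\begin{lem}\label{L5}
Let $k<j\le i\le k+n$. Let $(\lambda_t^*,X_t^*)_{t\ge j}$ follow \eqref{model} with the same
$C_t$ and $Y_t$, but started from $\lambda_j^*=\bar\lambda_j$. Then
\[
\beta^X(k,n)\le\beta^C(j-k)+2\,E\,T_{k+n-i}\big(|\lambda_i-\lambda_i^*|\big).
\]
\end{lem}

\begin{proof}
Write $U=(X_t)_{t\le k}$, $V=(X_t)_{t\ge k+n}$ and $V^*=(X_t^*)_{t\ge k+n}$. Condition on
$\sigma_0$, on $Y_0,\ldots,Y_{i-1}$ and on the whole covariate process. This fixes $U$,
$\lambda_i$ and $\lambda_i^*$. From time $i$ on, both processes are driven by the admissible
sequence $(g+C_{i+t})_{t\ge0}$. Consequently
\[
\TV(P^V,P^{V^*})\le\TV\big(P^{(U,V)},P^{(U,V^*)}\big)
\le E\,T_{k+n-i}\big(|\lambda_i-\lambda_i^*|\big).
\]
Next, $U$ is a function of $(C_t)_{t\le k}$ and $(\sigma_0,Y_0,\ldots,Y_k)$, while $V^*$ is a
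function of $(C_t)_{t\ge j}$ and $(Y_t)_{t\ge j}$. The blocks $(\sigma_0,Y_0,\ldots,Y_k)$ and
$(Y_t)_{t\ge j}$ and the covariate process are mutually independent. Hence
$\beta(U,V^*)\le\beta^C(j-k)$, and the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T1}]
Since $\kappa\ge1$, (A1) implies $\rho<1$. Lemma~\ref{L5} with $i=j=k+\lceil n/2\rceil$ and
\eqref{sub} give
\[
\beta^X(n)\le\beta^C(\lceil n/2\rceil)
+2\sup_tE\min\big\{1,(1+D_t)\,u_{\lfloor n/2\rfloor}\big\}.
\]
In case (i) this tends to zero by Lemmas~\ref{L3} and~\ref{L4}. In case (ii) the minimum is
at most $(1+D_t)^su_{\lfloor n/2\rfloor}^s$, and the same lemmas give exponential decay.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T2}(i)]
Fix $N\in\N$. For the process restarted at time $j$, put
$d_{j,m}=|\lambda_{j+m}-\lambda_{j+m}^*|$. Then $d_{j,0}=D_j$ and, by \eqref{round},
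\[
d_{j,m+1}\le\rho\,d_{j,m}+b\,\bar r(\lambda_{j+m}+\xi_{j+m}-d_{j,m}).
\]
In particular $d_{j,m}\le D_j+R$, so these variables are tight. Since $\lambda_t\to\infty$
in probability, the last term in the display tends to zero in probability as $j\to\infty$.
Thus $P(d_{j,N}>\rho^ND_j+1/N)\to0$. Lemma~\ref{L5} with $i=k+n$ and $j=k+n-N\ge n-N$ shows
that
\[
\limsup_{n\to\infty}\beta^X(n)\le2\sup_jE\,T_0(\rho^ND_j+1/N).
\]
By Lemmas~\ref{L1} and~\ref{L4}, the right-hand side tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Run two versions of the process independently until $\lambda_{k+1}$ and $\lambda_{k+1}'$
have been generated. For $t\ge k+1$, give them the same covariates and couple their counts
as in Lemma~\ref{L.coup}. Given the joint past, each version makes a transition of the
original model. The second version is therefore independent of $(X_0,\ldots,X_k)$, and
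\[
\beta^X(k,n)\le P(X_t\ne X_t'\text{ for some }t\ge k+n).
\]
Let $d_t=|\lambda_t-\lambda_t'|$. Both scales are at least $s_t$, so Lemma~\ref{L.coup}
gives $Ed_{t+1}\le(a+b\gamma_*(s_t))\,Ed_t$ for $t\ge k+1$. As
$\gamma_*(s_{k+t})\le\gamma_*(s_t)$, we obtain
\[
Ed_{k+n}\le2\,ED_{k+1}\prod_{t=1}^{n-1}\big(a+b\gamma_*(s_t)\big).
\]
If the counts agree at times $k+n,\ldots,k+n+m-1$, then $d_{k+n+m}\le a^md_{k+n}$. The first
disagreement from time $k+n$ on thus occurs at time $k+n+m$ with probability at most
$\Gamma a^mEd_{k+n}$. Summing over $m\ge0$ and using Lemma~\ref{L4} gives the bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of necessity in Theorems~\ref{T1} and~\ref{T2}}\label{S5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use three kinds of models. Each has deterministic covariates and an initial value with
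at most two possible outcomes, so each satisfies (C$'$).

\begin{lem}\label{N1}
If $a+b<1\le a+b\kappa$, there is a model satisfying \eqref{lip}, with $C_t=0$, for which
$\beta^X(n)\ge1/2$ for all $n$.
\end{lem}

\begin{proof}
Here $\kappa>1$. By Lemma~\ref{L.kappa} there are $\sigma<\sigma'$ with
$\Delta(\sigma,\sigma')=\kappa d$, where $d=\ln(\sigma'/\sigma)$. In particular, $S_\sigma$
and $S_{\sigma'}$ are disjoint. Define
\[
h(x)=\ln\sigma+\min\Big\{d,\ \kappa^{-1}\inf_{z\in S_\sigma}|\ell(x)-\ell(z)|\Big\},\qquad
g(\lambda,x)=a\lambda+(1-a)h(x).
\]
Since $(1-a)/\kappa\le b$, this link satisfies \eqref{lip}. Moreover, $h=\ln\sigma$ on
$S_\sigma$ and $h=\ln\sigma'$ on $S_{\sigma'}$. Let $\sigma_0$ be uniform on
$\{\sigma,\sigma'\}$. Then $\sigma_t=\sigma_0$ for all $t$ almost surely. Every event
$\{X_t\in S_\sigma\}$ therefore coincides almost surely with $\{\sigma_0=\sigma\}$, which has
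probability $1/2$.
\end{proof}

\begin{lem}\label{N2}
Let $0<a\le1$ and $f(\sigma,x)=\sigma^a$. Suppose that the count process is absolutely
regular for all deterministic covariates and two-valued $\sigma_0$ for which
$\sigma_t\to\infty$. Then $a<1$ and {\rm(A3)} holds. If the decay is always exponential,
then {\rm(A3$'$)} holds.
\end{lem}

\begin{proof}
The laws $P_{e^m}$ and $P_{e^{m+u}}$ arise by grouping $Y$ and $e^uY$ into bins of width
$e^{-m}$. As $m\to\infty$, the histogram densities converge in $L^1$, so their square roots
converge in $L^2$. The Hellinger distance between the two laws thus tends to $H(u)$.

Fix $d\ne0$. Choose $m_t\to\infty$ such that the Hellinger distance $h_t$ between
$P_{\exp(m_t)}$ and $P_{\exp(m_t+a^td)}$ satisfies $h_t^2\ge H^2(a^td)/2>0$ for all $t\ge0$.
Let $C_t=m_{t+1}-am_t$ and $\lambda_0=m_0+Jd$, with $J$ uniform on $\{0,1\}$. Then
$\lambda_t=m_t+Ja^td$, and the counts are independent given $J$.

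For $n\ge1$, let $\mu_i$ and $\nu_i$ be the laws of $X_0$ and $(X_t)_{t\ge n}$ given $J=i$.
The joint law of $X_0$ and $(X_t)_{t\ge n}$ differs from the product of its marginals by
$\frac14(\mu_0-\mu_1)\otimes(\nu_0-\nu_1)$. The total variation distance is at least one
minus the affinity, and affinities multiply over independent coordinates. Hence
\begin{equation}\label{kak}
\beta^X(n)\ge\tfrac12\,\TV(\mu_0,\mu_1)\,\TV(\nu_0,\nu_1)
\ge\tfrac12\,h_0^2\Big\{1-\exp\Big(-\tfrac12\sum_{t\ge n}H^2(a^td)\Big)\Big\}.
\end{equation}
So $F(d)=(\sum_{t\ge0}H^2(a^td))^{1/2}$ is finite for every $d\in\R$, which excludes $a=1$.

The closed sets $\{F\le m\}$, $m\in\N$, cover $\R$. By Baire's theorem one of them contains
an interval of some length $\epsilon>0$. As $F$ is even and subadditive, $F\le2m$ on
$[0,\epsilon]$. This proves (A3), since
\[
\int_0^\epsilon H^2(u)\,u^{-1}du=\int_{a\epsilon}^\epsilon F^2(u)\,u^{-1}du<\infty .
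\]
If the decay is always exponential, then by \eqref{kak} the closed sets
$\{d\colon H(a^nd)\le me^{-n/m}\text{ for all }n\ge0\}$, $m\in\N$, cover $\R$. The same
argument gives $m$ and $\epsilon>0$ with $\omega(a^n\epsilon)\le2me^{-n/m}$ for all $n$.
This implies (A3$'$).
\end{proof}

\begin{lem}\label{N3}
Consider model \eqref{lin} with $\rho=a+b\le1$.
\begin{itemize}
\item[(i)] If $\beta^X(n)\to0$, then $\rho<1$ and $E\ln^+|\xi|<\infty$.
\item[(ii)] If $\beta^X(n)$ decays exponentially, then $E|\xi|^s<\infty$ for some $s>0$.
\item[(iii)] If $\rho<1$ and $E|\xi|<\infty$, then $\liminf_n\rho^{-n}\beta^X(n)>0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\sigma_t\ge(t\vee1)^c$, we have
\begin{equation}\label{err}
\ell(X_t)=\lambda_t+\xi_t+\varepsilon_t,\qquad
0\le\varepsilon_t\le\ln\big(1+(t\vee1)^{-c}/Y_t\big)\le\ln2+|\xi_t| .
\end{equation}
Thus $\varepsilon_t\to0$ in probability. With non-random constants $c_{k,m}$,
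\begin{equation}\label{ar}
\lambda_{k+m}=\rho^m\lambda_k
+b\sum_{j=0}^{m-1}\rho^j\big(\xi_{k+m-1-j}+\varepsilon_{k+m-1-j}\big)+c_{k,m}.
\end{equation}
Let $\phi$ be the characteristic function of $\xi$, and put
\[
\chi_j(z)=|\phi(b\rho^jz)|,\qquad
\Phi_n(z)=|\phi(z)|\prod_{j=0}^{n-2}\chi_j(z),\qquad
\Phi_\infty=\inf_n\Phi_n .
\]
The variable $\Lambda_k=\lambda_{k+1}$ is a function of $X_0,\ldots,X_k$. For fixed $n\ge1$
and $k\to\infty$, \eqref{err} and \eqref{ar} give
$\ell(X_{k+n})=\rho^{n-1}\Lambda_k+W_k+o_P(1)$. Here $W_k$ is independent of $\Lambda_k$, and
its characteristic function has modulus $\Phi_n$.

Write $\cov(U,V)=E[UV]-EU\,EV$ also for complex variables. If $|U|,|V|\le1$, then
$|\cov(U,V)|\le2\beta(U,V)$. Taking $V=e^{iz\ell(X_{k+n})}$, we find for any functions $U_k$
of $\Lambda_k$ with $|U_k|\le1$ that
\begin{equation}\label{low1}
2\beta^X(n)\ge\Phi_n(z)\,\limsup_{k\to\infty}
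\big|\cov\big(U_k,e^{iz\rho^{n-1}\Lambda_k}\big)\big| .
\end{equation}
For $U_k=e^{-iz\rho^{n-1}\Lambda_k}$ the covariance is $1-|Ee^{iz\rho^{n-1}\Lambda_k}|^2$.
Expanding $\Lambda_k$ over its last $m$ steps by \eqref{ar} shows that
$\limsup_k|Ee^{iz\rho^{n-1}\Lambda_k}|\le\prod_{j=n-1}^{n+m-2}\chi_j(z)$ for every $m$.
Therefore
\begin{equation}\label{low2}
2\beta^X(n)\ge\Phi_n(z)\Big(1-\prod_{j\ge n-1}\chi_j(z)^2\Big).
\end{equation}

(i) Choose $n_0$ with $\beta^X(n_0)\le1/8$, and $z_0>0$ with $\Phi_{n_0}\ge1/2$ on
$[0,z_0]$. On this interval \eqref{low2} gives $\prod_{j\ge n_0-1}\chi_j^2\ge1/2$. Hence
$\Phi_\infty\ge1/4$ and $\sum_{j\ge0}(1-\chi_j^2)\le\ln16$ there. Since $\xi$ has a density,
$|\phi(z)|<1$ for $z\ne0$, so $\rho=1$ is impossible. Let $\xi'$ be an independent copy of
$\xi$. The standard tail inequality for characteristic functions reads
\begin{equation}\label{tail}
P\big(b\rho^j|\xi-\xi'|\ge2/z_0\big)\le\frac2{z_0}\int_0^{z_0}\big(1-\chi_j(z)^2\big)\,dz .
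\end{equation}
These probabilities are summable over $j$, which means that $E\ln^+|\xi-\xi'|<\infty$. By
Fubini's theorem, $E\ln^+|\xi|<\infty$.

(ii) Since $\Phi_n\ge1/4$ on $[0,z_0]$, \eqref{low2} gives $1-\chi_j^2\le8\beta^X(j+1)$
there. The probabilities in \eqref{tail} thus decay exponentially in $j$. So
$E|\xi-\xi'|^s<\infty$ for some $s>0$, and again by Fubini's theorem $E|\xi|^s<\infty$.

(iii) By dominated convergence, $E\varepsilon_t\to0$. Hence, by \eqref{ar},
$\Lambda_k-E\Lambda_k$ converges in law to $\Lambda=b\sum_{j\ge0}\rho^j(\xi_j-E\xi)$, which is
integrable and non-degenerate. Since $1-|\phi(z)|\le|z|\,E|\xi|$, we can fix $z>0$ with
$\Phi_\infty(z)>0$. With $U_k=\tanh(\Lambda_k-E\Lambda_k)$, \eqref{low1} yields
\[
\frac{2\beta^X(n)}{\rho^{n-1}}\ge\Phi_\infty(z)\,
\Big|\cov\Big(\tanh\Lambda,\ \frac{e^{iz\rho^{n-1}\Lambda}-1}{\rho^{n-1}}\Big)\Big| .
\]
By dominated convergence the right-hand side tends to
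$z\,\Phi_\infty(z)\,E[\Lambda\tanh\Lambda]>0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorems~\ref{T1} and~\ref{T2}(i)]
Suppose that all models in question are absolutely regular. The models of Lemmas~\ref{N2}
and~\ref{N3} are explosive, so they are available in both theorems. If $a\ge1$, then
$f(\sigma,x)=\sigma$ satisfies \eqref{lip}, contrary to Lemma~\ref{N2}. If $a<1\le a+b$, then
model \eqref{lin} with coefficients $a$ and $1-a$ satisfies \eqref{lip}, contrary to
Lemma~\ref{N3}(i). Thus $a+b<1$.

Lemma~\ref{N3} now gives (A2), and Lemma~\ref{N2} gives (A3). If the decay is always
exponential, they give (A2$'$) and (A3$'$). In Theorem~\ref{T1}, (A1) follows from
Lemma~\ref{N1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{P1}}\label{S6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

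We use the central limit theorem of \citet{Rio95} in the form given by
\citet[Lemma~5.1]{LN25}. Let $(J_{t,n})_{t\le n}$ be a centered array whose coefficients of
absolute regularity decay exponentially, uniformly in $n$. Suppose that
$\max_t\|J_{t,n}\|_{2+\delta}=O(n^{-1/2})$ and that $V_n=\var(\sum_tJ_{t,n})$ satisfies
$\liminf_nV_n>0$. Then $V_n^{-1/2}\sum_tJ_{t,n}$ is asymptotically standard normal.

\begin{proof}[Proof of Proposition~\ref{P1}]
Part (i) follows from Theorem~\ref{T2}(ii), with $s_t=(t\vee1)^c$ and $M=0$, and from
Lemma~\ref{N3}(iii).

Given (i), part (ii) follows the proof of \citet[Proposition~3.1]{LN25}. By \eqref{err} and
dominated convergence, $\|\varepsilon_t\|_{2+\delta}\to0$. With $\bar\xi_t=\xi_t-E\xi$,
\eqref{ar} gives
\[
Z_t:=\ell(X_t)-E\ell(X_t)=\bar\xi_t+b\sum_{j=1}^t\rho^{j-1}\bar\xi_{t-j}+o(1)
\quad\text{in }L^{2+\delta}.
\]
So $(Z_t)$ is bounded in $L^{2+\delta}$. As $t\to\infty$, $\cov(Z_t,Z_{t+h})$ converges to the
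autocovariance of a stationary linear process whose coefficients sum to
$1+b/(1-\rho)=(1-a)/(1-\rho)$. By (i) and the covariance inequality for mixing variables,
$\sup_t|\cov(Z_t,Z_{t+h})|$ decays exponentially in $h$.

Put $w_t=\ln t/(\sqrt n\ln n)$ and $J_{t,n}=w_tZ_t$. Then $0\le w_t\le n^{-1/2}$, and
$\sum_{t\le n-h}w_tw_{t+h}\to1$ for each fixed $h\ge0$. Dominated convergence over $h$ gives
$V_n\to\var(\xi)(1-a)^2/(1-\rho)^2>0$. The assertion follows because
$\sqrt n\ln n\,(\widehat\theta_n-E\widehat\theta_n)=\sum_tJ_{t,n}\big/\sum_tw_t^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some auxiliary results}\label{S7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The lemmas below concern only the law of $Y$. Since $Y$ has a density, each map
$\sigma\mapsto P_\sigma(\{x\})$ is continuous.

\begin{lem}\label{L.kappa}
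The constant $\kappa$ is finite, depends only on the support of $Y$, and satisfies
\eqref{kappa2}. If $\kappa>1$, the supremum in \eqref{kappa} is attained.
\end{lem}

\begin{proof}
We have $x\in S_\sigma$ if and only if $(x/\sigma,(x+1)/\sigma)$ meets the support of $Y$. So
$\kappa$ depends only on this support. If it contains $0$, then $0\in S_\sigma$ for all
$\sigma$ and $\kappa=1$. Let $y^*$ be the supremum of the support and
$d=|\ln\sigma-\ln\sigma'|$. Almost surely $\lfloor\sigma Y\rfloor\in S_\sigma$ and
$\lfloor\sigma'Y\rfloor\in S_{\sigma'}$, so \eqref{round} gives
\begin{equation}\label{Delta}
\Delta(\sigma,\sigma')\le d+\min\Big\{\ln2,\ \frac1{y^*(\sigma\wedge\sigma')}\Big\}.
\end{equation}
In particular $\kappa=1$ if $y^*=\infty$.

Now suppose that $\kappa>1+\epsilon$ with $\epsilon>0$, so that $y^*<\infty$. Choose $d_0>0$
with $\omega(d_0)<1$. If $d\le d_0$, then $P_\sigma$ and $P_{\sigma'}$ are not mutually
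singular, and $\Delta=0$. Also $\Delta=0$ if $\sigma\vee\sigma'<1/y^*$. By \eqref{Delta},
every pair with $\Delta/d\ge1+\epsilon$ therefore lies in the compact set given by
\[
d_0\le d\le\frac{\ln2}{\epsilon},\qquad\sigma\vee\sigma'\ge\frac1{y^*},\qquad
\sigma\wedge\sigma'\le\frac1{\epsilon d_0y^*}.
\]
Since each set $\{\sigma\colon x\in S_\sigma\}$ is open, $\Delta$ is upper semicontinuous.
Hence $\Delta/d$ attains a finite maximum on this compact set.

Finally, let the support be $[y_0,y_1]$ and $\sigma<\sigma'$. Then
$S_\sigma=\{\lfloor\sigma y_0\rfloor,\ldots,\lceil\sigma y_1\rceil-1\}$. If
$\Delta(\sigma,\sigma')>0$, then $i:=\lfloor\sigma'y_0\rfloor\ge j:=\lceil\sigma y_1\rceil\ge1$,
and
\[
\Delta(\sigma,\sigma')=\ln\frac{i+1}j\le\ln2+\ln\frac ij,\qquad
d\ge\ln\frac{y_1}{y_0}+\ln\frac ij .
\]
Thus $\Delta/d\le\max\{1,\ln2/\ln(y_1/y_0)\}$. The pair $\sigma=1/y_1$, $\sigma'=1/y_0$ has
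ratio $\ln2/\ln(y_1/y_0)$.
\end{proof}

\begin{lem}\label{L.hit}
Let $\kappa'>\kappa$ and $0<\delta\le R<\infty$, and let $\xi'$ be an independent copy of
$\xi$. Then
\[
\pi(\lambda,\lambda'):=P\big(|L(\lambda+\xi)-L(\lambda'+\xi')|<\kappa'|\lambda-\lambda'|\big)
\]
is bounded away from zero on the set $\{\delta\le|\lambda-\lambda'|\le R\}$.
\end{lem}

\begin{proof}
We can write
\[
\pi(\lambda,\lambda')=\sum_{x,x'}P_{e^\lambda}(\{x\})\,P_{e^{\lambda'}}(\{x'\})\,
\mathbf 1\big\{|\ell(x)-\ell(x')|<\kappa'|\lambda-\lambda'|\big\}.
\]
This function is lower semicontinuous, and by \eqref{kappa} it is positive for
$\lambda\ne\lambda'$. It is therefore bounded away from zero on compact subsets of the given
set. It remains to consider $\lambda\to\pm\infty$.

As $\lambda\to-\infty$, both counts vanish with probability tending to one, uniformly in
$|\lambda-\lambda'|\le R$. For $\lambda\to\infty$, recall that $\kappa'>1$ and choose an
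interval $I$ of length $(\kappa'-1)\delta/2$ with $P(\xi\in I)>0$. If $\xi,\xi'\in I$ and
$\lambda$ is large enough, then by \eqref{round}
\[
|L(\lambda+\xi)-L(\lambda'+\xi')|
\le|\lambda-\lambda'|+\frac{(\kappa'-1)\delta}2+\bar r(\lambda-R+\inf I)
<\kappa'|\lambda-\lambda'| .
\]
So $\pi(\lambda,\lambda')\ge P(\xi\in I)^2$ for all large $\lambda$.
\end{proof}

\begin{lem}\label{L.coup}
Let $\lambda'=\lambda+d$ with $d\ge0$, and put $v(d)=\frac12\int|q(w-d)-q(w)|\,dw$. There is
a coupling $(X,X')$ of $P_{e^\lambda}$ and $P_{e^{\lambda'}}$, depending measurably on
$(\lambda,\lambda')$, such that
\[
P(X\ne X')\le v(d)\le\sqrt2\,H(d),\qquad E|\ell(X)-\ell(X')|\le d+v(d)\ln2 .
\]
If $q$ has bounded variation, then $v(d)\le\Gamma d$ and
$E|\ell(X)-\ell(X')|\le\gamma_*(e^\lambda)\,d$.
\end{lem}

\begin{proof}
We use the construction of \citet[proof of Lemma~4.2]{LN25}. Put the common part of the two
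laws on the diagonal. The remaining parts have equal mass and inherit the stochastic order
of $P_{e^\lambda}$ and $P_{e^{\lambda'}}$. Couple them through their quantile functions. Then
$X\le X'$ and $P(X\ne X')=\TV(P_{e^\lambda},P_{e^{\lambda'}})\le v(d)$. The bound
$v\le\sqrt2H$ is the usual comparison of the two distances.

For every coupling with $X\le X'$,
\[
E|\ell(X)-\ell(X')|=\sum_{j\ge1}\ln(1+1/j)\,\big\{P(X'\ge j)-P(X\ge j)\big\}.
\]
We may therefore evaluate this expectation with a common innovation. This gives
\[
E|\ell(X)-\ell(X')|=E\big[L(\lambda'+\xi)-L(\lambda+\xi)\big]
\le d+\int r(\lambda+w)\big(q(w-d)-q(w)\big)\,dw .
\]
As $0\le r\le\ln2$, the integral is at most $v(d)\ln2$.

If $q$ has bounded variation, then $|q(w-d)-q(w)|\le|\mu|((w-d,w])$ for almost all $w$.
Fubini's theorem gives $v(d)\le\Gamma d$. Since $r\le\bar r$ and $\bar r$ is non-increasing,
it also bounds the integral by
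$d\int\bar r(\lambda+w)\,|\mu|(dw)=(\gamma_*(e^\lambda)-1)\,d$.
\end{proof}

\begin{lem}\label{L.omega}
We have $\int_0^1\omega(u)^2\,u^{-1}du\le6\int_0^1H^2(u)\,u^{-1}du$.
\end{lem}

\begin{proof}
For $x,w\in[0,u]$, subadditivity gives $H^2(x)\le2H^2(w)+2H^2(x-w)$. Averaging over $w$ and
using that $H$ is even, we get $\omega(u)^2\le6u^{-1}\int_0^uH^2(w)\,dw$. Now divide by $u$,
integrate over $(0,1)$ and exchange the order of integration.
\end{proof}

\end{document}
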